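\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic homogenization of oriented HJ equations]{Stochastic homogenization of oriented HJ equations:\\ a short proof by comparison}
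\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davini, Saona and Ziliotto proved stochastic homogenization for the nonconvex, noncoercive Hamilton--Jacobi equations associated with oriented differential games, in environments with finite range of dependence. We give a short proof of their theorem. Apart from the existence of viscosity solutions, it relies only on the classical comparison principle in a cone and on Azuma's inequality. It uses no representation formula, subadditive theorem, perturbed test function or relaxed limit. The max-min structure is replaced by monotonicity of the Hamiltonian in one direction of the momentum. The proof recovers the known rate for linear initial data, and it also gives the almost sure rate $(\eps|\ln\eps|)^{1/4}$ for all Lipschitz initial data.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit $\eps\to0^+$ in the random Hamilton--Jacobi (HJ) equation
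\begin{equation}\label{HJe}\tag{HJ$_\eps$}
\partial_t u^\eps+H\Big(\frac x\eps,D_xu^\eps,\omega\Big)=0\qquad\text{in }(0,+\infty)\times\R^d.
\end{equation}
The Hamiltonian is Lipschitz, stationary, and has finite range of dependence. It is also \emph{oriented}: there are a unit vector $e$ and $\delta>0$ such that
\begin{equation}\label{O}\tag{O}
H(x,p+se,\omega)\le H(x,p,\omega)-\delta s\qquad\text{for all $x,p\in\R^d$, $s\ge0$ and $\omega$.}
\end{equation}
Such a Hamiltonian is not coercive and need not be convex. We prove that \eqref{HJe} homogenizes (Theorem~\ref{thm:main}), with explicit rates (Theorem~\ref{thm:rates}). Our aim is a simpler proof of the main theorem of Davini, Saona and Ziliotto \cite{DSZ}, which is the special case stated in Corollary~\ref{cor:games}.

For coercive Hamiltonians, homogenization is due to Lions, Papanicolaou and Varadhan \cite{LPV} in periodic media. In stationary ergodic media it was proved for convex Hamiltonians by Souganidis \cite{So99} and by Rezakhanlou and Tarver \cite{RT00}. Ziliotto \cite{Zi17} showed that it can fail without convexity; see also \cite{FS17}. Under finite range of dependence it holds for positively homogeneous Hamiltonians \cite{AC18} and for Hamiltonians with strictly star-shaped sublevel sets \cite{FS17}.

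Without coercivity there is in general no gradient bound uniform in $\eps$, and some other structure is needed, as for the $G$-equation \cite{CS13}. Garnier and Ziliotto \cite{GZ23} proposed orientation as such a structure, and proved that oriented games on $\Z^d$ with i.i.d.\ payoffs have a limit value. The corresponding result for \eqref{HJe} was obtained in \cite{DSZ}, for Hamiltonians
\begin{equation}\label{game}
H(x,p,\omega)=\max_{b\in B}\min_{a\in A}\big\{-\ell(x,a,b,\omega)-\ip{f(a,b)}{p}\big\},
\qquad \ip{f(a,b)}{e}\ge\delta .
\end{equation}
We know of no other proof. That proof has three stages: solutions with linear data concentrate around their means, the means grow linearly in time, and general data reduce to linear data. We keep these stages and change how each is carried out.

\smallskip
\emph{A barrier replaces the game.} Concentration holds because changing the environment in a slab orthogonal to $e$ changes the solution by a bounded amount. In \cite{DSZ} this is read off the trajectories of the game, which requires the representation formula of \cite{ES84} and auxiliary games with discontinuous costs. Here it follows from \eqref{O} by adding to the solution a bounded increasing function of $\ip xe$ (Lemma~\ref{lem:slab}). Formula \eqref{game} serves only to check the hypotheses. The two further classes of Hamiltonians treated separately in \cite{DSZ} thus become instances of one theorem (Remark~\ref{rem:others}).

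\smallskip
\emph{One estimate covers all times, positions and slopes.} The concentration bound does not depend on the slope of the datum, so we take a single union bound in all three variables (Proposition~\ref{prop:linear}). This removes the reductions to time $1$, to integer scales and to a countable set of slopes. The effective Hamiltonian is obtained as the limit of a Cauchy sequence, without the de Bruijn--Erd\H{o}s subadditive theorem.

\smallskip
\emph{A finite induction replaces the passage to the limit in the equation.} To reach general data, \cite{DSZ} uses the perturbed test function method \cite{Ev89}, relaxed semilimits, comparison principles for semicontinuous functions and on bounded domains, and an approximation of the datum. We instead bound $|u^\eps-\ub|$, where $\ub$ is the effective solution, directly by the error for linear data (Proposition~\ref{prop:reduction}). The induction step consists of two applications of the comparison principle and the concavity of the square root. It needs no gradient bound. Being quantitative, it also gives a rate for Lipschitz data, which is not in \cite{DSZ}.

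\smallskip
Several ideas are borrowed. The probabilistic scheme (reveal the environment slab by slab, apply Azuma's inequality and a union bound, deduce that the mean is almost additive) is that of \cite{GZ23,DSZ}. It goes back to first-passage percolation \cite{Al93,Ke93}, and was combined with comparison arguments for coercive HJ equations in \cite{ACS14,AC18}. The dyadic limit is Hyers' argument \cite{Hy41}; the same telescoping is used in \cite{GZ23,DSZ} to obtain rates. The principle that linear data suffice comes from \cite{LPV}, see also \cite{DK17}, and error estimates for general data by doubling of variables appear in \cite{CDI01,ACS14} in the coercive case. The choice of slope in Proposition~\ref{prop:reduction} is modelled on the extremal aiming of Krasovskii and Subbotin \cite{KS88} (see \cite{MO13} for a short account) and on Blackwell's approachability argument \cite{Bl56}. The resulting square-root error is familiar from monotone schemes \cite{CL84}.

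Section~\ref{sec:results} states the results. Section~\ref{sec:reduction} contains the deterministic reduction and Section~\ref{sec:concentration} the concentration bound. They are combined in Section~\ref{sec:proofs}. Appendix~\ref{sec:pde} states the classical PDE theorem that we quote and derives two routine consequences. No result of \cite{DSZ} or \cite{GZ23} is used.

\section{Hypotheses and main results}\label{sec:results}

We write $\Bb_r(x)$ for the closed ball of radius $r$ about $x\in\R^d$, $\Bb_r$ for $\Bb_r(0)$, and $\UC(\R^d)$ for the space of uniformly continuous functions. Solutions, subsolutions and supersolutions are continuous and are meant in the viscosity sense.

Let $(\Omega,\F,\PP)$ be a probability space with a group $(\tau_x)_{x\in\R^d}$ of measure-preserving maps. Let $H\colon\R^d\times\R^d\times\Omega\to\R$ be measurable and \emph{stationary}, that is, $H(x+y,p,\omega)=H(x,p,\tau_y\omega)$. We usually omit $\omega$. We assume that, for some $\beta>0$ and all values of the variables,
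\begin{itemize}
\item[(H1)] $|H(x,p)|\le\beta(1+|p|)$;
\item[(H2)] $|H(x,p)-H(x,q)|\le\beta|p-q|$;
\item[(H3)] $|H(x,p)-H(y,p)|\le\beta|x-y|$.
\end{itemize}
Independence is needed only in the direction $e$ of \eqref{O}:
\begin{itemize}
\item[(I)] there is $\rho>0$ such that, for each $r\in\R$, the $\sigma$-algebras
\[
\sigma\big(H(x,p,\cdot):\ip xe\le r,\ p\in\R^d\big)
\quad\text{and}\quad
\sigma\big(H(x,p,\cdot):\ip xe\ge r+\rho,\ p\in\R^d\big)
\]
are independent.
\end{itemize}
The letter $C$ denotes positive constants that depend only on $d,\beta,\delta,\rho$ and may change from one occurrence to the next.

Under (H1)--(H3), equation \eqref{HJe} has exactly one solution for each initial datum in $\UC(\R^d)$, on $[0,+\infty)\times\R^d$ as well as on each $[0,T)\times\R^d$. Moreover, a subsolution $v_1$ and a supersolution $v_2$ of
\begin{equation}\label{HJ}\tag{HJ}
\partial_tu+H(x,D_xu)=0
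\end{equation}
satisfy the comparison principle
\begin{equation}\label{CP}\tag{CP}
v_1(t,x)-v_2(t,x)\le\max_{\Bb_{\beta t}(x)}\big(v_1(0,\cdot)-v_2(0,\cdot)\big).
\end{equation}
These facts are classical; see Theorem~\ref{thm:classical}.

\begin{theorem}\label{thm:main}
Let $H$ be stationary and satisfy {\rm(H1)--(H3)}, \eqref{O} and {\rm(I)}. There are a function $\Hb\colon\R^d\to\R$ satisfying {\rm(H1)} and {\rm(H2)} and an event $\hat\Omega$ of probability $1$ with the following property. For every $\omega\in\hat\Omega$ and every $g\in\UC(\R^d)$, the solution $u^\eps$ of \eqref{HJe} with $u^\eps(0,\cdot)=g$ converges as $\eps\to0^+$, locally uniformly in $[0,+\infty)\times\R^d$, to the solution $\ub$ of
\begin{equation}\label{eff}
\partial_t\ub+\Hb(D_x\ub)=0\quad\text{in }(0,+\infty)\times\R^d,\qquad \ub(0,\cdot)=g.
\end{equation}
\end{theorem}

The same proof gives two rates of convergence.

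\begin{theorem}\label{thm:rates}
In the setting of Theorem~\ref{thm:main}, fix $T,R>0$.
\begin{itemize}
\item[(i)] If $g(x)=\ip\theta x$, there is $K=K(T,R,|\theta|,d,\beta,\delta,\rho)$ such that, for $0<\eps\le1/2$,
\[
\PP\Big(\max_{[0,T]\times\Bb_R}\big|u^\eps(t,x)-\ip\theta x+t\Hb(\theta)\big|\ge K(\eps|\ln\eps|)^{1/2}\Big)\le\eps^2 .
\]
\item[(ii)] If $\omega\in\hat\Omega$ and $g$ is $L$-Lipschitz, then
\[
\limsup_{\eps\to0^+}\ (\eps|\ln\eps|)^{-1/4}\max_{[0,T]\times\Bb_R}|u^\eps-\ub|\le C\big(L\sqrt T+T\big).
\]
\end{itemize}
\end{theorem}

The hypotheses of \cite{DSZ} are the following. The Hamiltonian satisfies (H1)--(H3) and has the form \eqref{game}, with $A,B\subset\R^m$ compact and $f\colon A\times B\to\R^d$ continuous. The cost $\ell$ is jointly measurable and stationary, bounded and uniformly continuous in $(x,a,b)$ for each $\omega$, and uniformly Lipschitz in $x$. It has finite range of dependence: the families $(\ell(x,a,b,\cdot))_{x\in S,a\in A,b\in B}$ and $(\ell(x,a,b,\cdot))_{x\in S',a\in A,b\in B}$ are independent whenever $\operatorname{dist}(S,S')\ge\rho$.\footnote{In \cite{DSZ} this condition is written with the Hausdorff distance. Since that is at least $\operatorname{dist}(S,S')=\inf_{x\in S,\,y\in S'}|x-y|$, the condition as written there implies the one given here.} The action $(\tau_x)$ is also assumed to be ergodic, which we do not need.

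\begin{corollary}[{\cite[Theorems 2.2 and 2.4]{DSZ}}]\label{cor:games}
Under these hypotheses, the conclusions of Theorems~\ref{thm:main} and~\ref{thm:rates}{\rm(i)} hold.
\end{corollary}

\begin{proof}
Replacing $p$ by $p+se$ lowers every bracket in \eqref{game} by at least $\delta s$, so \eqref{O} holds. By continuity, the max-min equals a sup-inf over countable dense subsets of $B$ and $A$. Thus $H(x,p,\cdot)$ is measurable with respect to $\sigma(\ell(x,a,b,\cdot):a\in A,\,b\in B)$, and (I) follows. Stationarity is inherited from $\ell$.
\end{proof}

\section{Reduction to linear initial data}\label{sec:reduction}

This section is deterministic and does not use \eqref{O}. Write the solution of \eqref{HJ} with initial datum $\ip\theta x$ as
\[
\ip\theta x+w(t,x,\theta).
\]
We write $w_H$ when the Hamiltonian has to be specified. The solution of \eqref{eff} with the same datum is $\ip\theta x-t\Hb(\theta)$, so the error for linear data is $w(t,x,\theta)+t\Hb(\theta)$. It controls the error for all data.

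\begin{proposition}\label{prop:reduction}
Let $H(x,p)$ and $\Hb(p)$ satisfy {\rm(H1)--(H3)}. Let $u$ and $\ub$ solve \eqref{HJ} and \eqref{eff} with the same initial datum $g\in\UC(\R^d)$, and suppose that, for some $\kappa,L\ge0$,
\begin{equation}\label{kL}
|g(x)-g(y)|\le\kappa+L|x-y|\qquad\text{for all }x,y\in\R^d.
\end{equation}
Fix $t>0$, $x_0\in\R^d$ and an integer $N\ge1$. Put $h\coloneqq t/N$ and
\[
\eta\coloneqq\sup\big\{|w(h,x,\theta)+h\Hb(\theta)| : |x-x_0|\le\beta t,\ |\theta|\le L\big\}.
\]
Then
\[
|u(t,x_0)-\ub(t,x_0)|\le\kappa+\frac{2\beta Lt}{\sqrt N}+N\eta .
\]
\end{proposition}

\begin{proof}
We show by induction on $k=0,\dots,N$ that
\begin{equation}\label{ind}
u(kh,x)-\ub(kh,y)\le\kappa+k\eta+L\sqrt{|x-y|^2+4k\beta^2h^2}
\end{equation}
whenever $|x-x_0|\le(N-k)\beta h$ and $y\in\R^d$. For $k=0$ this follows from \eqref{kL}.

Assume \eqref{ind} for some $k<N$, and take $|x-x_0|\le(N-k-1)\beta h$ and $y\in\R^d$. Set
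\[
z\coloneqq x-y,\qquad r\coloneqq\sqrt{|z|^2+4(k+1)\beta^2h^2},\qquad\theta\coloneqq Lz/r,
\]
so that $|\theta|\le L$. Use \eqref{CP} to compare each of $u(kh+\cdot,\cdot)$ and $\ub(kh+\cdot,\cdot)$ with the solution of its own equation that has datum $\ip\theta\cdot$. This gives points $x'\in\Bb_{\beta h}(x)$ and $y'\in\Bb_{\beta h}(y)$ such that
\begin{align*}
u((k+1)h,x)&\le u(kh,x')-\ip\theta{x'-x}+w(h,x,\theta),\\
\ub((k+1)h,y)&\ge\ub(kh,y')-\ip\theta{y'-y}-h\Hb(\theta).
\end{align*}
Write $x'-y'=z+\xi$, so that $|\xi|\le2\beta h$. Subtracting, and applying \eqref{ind} to $(x',y')$, we get
\[
u((k+1)h,x)-\ub((k+1)h,y)\le\kappa+(k+1)\eta+L\sqrt{|z+\xi|^2+4k\beta^2h^2}-\ip\theta\xi .
\]
The radicand is at most $r^2+2\ip z\xi$, so by concavity its square root is at most $r+\ip z\xi/r$. By the choice of $\theta$, the last two terms add up to at most $Lr$. This is \eqref{ind} for $k+1$.

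Taking $k=N$ and $x=y=x_0$ gives the upper bound on $u-\ub$. For the lower bound, apply the upper bound to $-u$ and $-\ub$. They solve the equations with Hamiltonians $-H(x,-p)$ and $-\Hb(-p)$. The function $w$ becomes $-w(t,x,-\theta)$, so $\eta$ is unchanged.
\end{proof}

\section{Concentration for linear initial data}\label{sec:concentration}

From now on $H$ is as in Theorem~\ref{thm:main}. By Lemma~\ref{lem:basic}, we have $w(0,\cdot,\cdot)=0$ and
\begin{equation}\label{lip}
\begin{aligned}
|w(t,x,\theta)-w(t',x,\theta)|&\le\beta(1+|\theta|)\,|t-t'|,\\
|w(t,x,\theta)-w(t,x',\theta')|&\le\beta t\,\big(|x-x'|+|\theta-\theta'|\big),
\end{aligned}
\end{equation}
and $w(t,x,\theta)$ is measurable with respect to the variables $H(y,p,\cdot)$ with $y\in\Bb_{\beta t}(x)$. Uniqueness and stationarity give $w(t,x,\theta,\omega)=w(t,0,\theta,\tau_x\omega)$. Hence the law of $w(t,x,\theta)$ does not depend on $x$, and we set
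\[
U(t,\theta)\coloneqq\EE[w(t,x,\theta)].
\]

We recall Azuma's inequality \cite{Az67}: if $M_0,\dots,M_m$ is a martingale whose increments are at most $c$ in absolute value, then $\PP(|M_m-M_0|\ge\lambda)\le2\exp(-\lambda^2/(2mc^2))$ for all $\lambda>0$.

\begin{proposition}\label{prop:concentration}
For all $t\ge0$, $x,\theta\in\R^d$ and $\lambda>0$,
\[
\PP\big(|w(t,x,\theta)-U(t,\theta)|\ge\lambda\big)\le2\exp\Big(-\frac{\lambda^2}{C(1+t)}\Big).
\]
\end{proposition}

The martingale increments are controlled by the following deterministic lemma, which takes the place of \cite[Lemma 4.4]{DSZ}. It is the only step that uses \eqref{O}.

\begin{lemma}\label{lem:slab}
Fix $\omega$ and $r\in\R$. Let $G(x,p)$ satisfy {\rm(H1)--(H3)} with constant $2\beta$, and suppose that $G(x,p)=H(x,p)$ whenever $|\ip xe-r|\ge\rho$. Then $|w_G-w_H|\le3\beta\rho^2/\delta$ everywhere.
\end{lemma}

\begin{proof}
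Define
\[
\phi(x)\coloneqq\frac{3\beta}{\delta}\int_{-\infty}^{\ip xe}\big(\rho-|s-r|\big)_+\,ds .
\]
Then $\phi\in C^1(\R^d)$, $0\le\phi\le3\beta\rho^2/\delta$ and $D\phi=|D\phi|\,e$. The difference $G-H$ is $3\beta$-Lipschitz in $x$ and vanishes outside the slab, so $|G-H|\le\delta|D\phi|$. Therefore \eqref{O} gives
\[
H(x,p+D\phi(x))\le G(x,p)\le H(x,p-D\phi(x)).
\]
Let $u$ and $v$ be the solutions for $H$ and $G$ with datum $\ip\theta\cdot$. By the last display, $v+\phi$ is a subsolution and $v-\phi$ is a supersolution of \eqref{HJ}. Comparing both with $u$ by \eqref{CP}, we get $|u-v|+\phi\le\sup\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:concentration}]
It suffices to treat $X\coloneqq w(t,0,\theta)$. Use orthonormal coordinates $y=(y_1,y')$ with $y_1=\ip ye$. For $k\in\Z$, let $\F_k$ and $\G_k$ be generated by the variables $H(y,p,\cdot)$ with $y_1\le k\rho$ and with $y_1\ge k\rho$, respectively. By (I), $\F_k$ is independent of $\G_{k+1}$.

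Put $M_k\coloneqq\EE[X\mid\F_k]$ and $J\coloneqq\lceil\beta t/\rho\rceil$. Since $X$ is both $\F_J$-measurable and $\G_{-J}$-measurable,
\[
M_J=X,\qquad M_{-J-1}=\EE[X].
\]

Fix $k$. Let $G$ equal $H$ outside the slab $|y_1-k\rho|<\rho$, and interpolate linearly across it:
\[
G\big(((k+s)\rho,y'),p\big)\coloneqq\frac{1-s}2\,H\big(((k-1)\rho,y'),p\big)+\frac{1+s}2\,H\big(((k+1)\rho,y'),p\big),\qquad|s|\le1.
\]
Then $G$ satisfies (H1) and (H2), and it is $\beta$-Lipschitz in $y_1$ and in $y'$ separately. So Lemma~\ref{lem:slab} applies, and $Y\coloneqq w_G(t,0,\theta)$ satisfies $|X-Y|\le3\beta\rho^2/\delta$.

All values of $G$ are $\F_{k-1}\vee\G_{k+1}$-measurable, and by Lemma~\ref{lem:basic} so is $Y$. Every bounded variable with this measurability has the same conditional expectation given $\F_k$ as given $\F_{k-1}$. Indeed, for $\mathbf 1_F\mathbf 1_{F'}$ with $F\in\F_{k-1}$ and $F'\in\G_{k+1}$ both equal $\mathbf 1_F\,\PP(F')$, and the monotone class theorem gives the general case. Hence
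\[
|M_k-M_{k-1}|=\big|\EE[X-Y\mid\F_k]-\EE[X-Y\mid\F_{k-1}]\big|\le6\beta\rho^2/\delta .
\]
Now apply Azuma's inequality to $M_{-J-1},\dots,M_J$, which has $2J+1\le C(1+t)$ increments.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Both theorems follow from Proposition~\ref{prop:reduction} and one estimate for linear data. For integers $n\ge2$, let
\[
Q_n\coloneqq\big\{(t,x,\theta): 0\le t\le n,\ |x|\le\beta n^2,\ |\theta|\le n\big\}.
\]

\begin{proposition}\label{prop:linear}
There is a deterministic function $\Hb\colon\R^d\to\R$ satisfying {\rm(H1)} and {\rm(H2)} such that the errors $E_n\coloneqq\max_{Q_n}|w(t,x,\theta)+t\Hb(\theta)|$ satisfy
\[
\PP\big(E_n>C\sqrt{n\ln n}\,\big)\le n^{-2}\qquad\text{for all }n\ge2 .
\]
\end{proposition}

We first deduce the theorems, and then prove the proposition.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\hat\Omega$ be the event that $E_n\le C\sqrt{n\ln n}$ for all large $n$, with $C$ as in Proposition~\ref{prop:linear}. It has probability $1$ by the Borel--Cantelli lemma. Fix $\omega\in\hat\Omega$, $g\in\UC(\R^d)$ and $T,R>0$, and let $\kappa,L$ be any pair for which \eqref{kL} holds. For small $\eps$ put
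\[
n\coloneqq\big\lceil(|\ln\eps|/\eps)^{1/2}\big\rceil,\qquad N\coloneqq\lceil T/(\eps n)\rceil .
\]
Note that $\eps n\to0$ and $\eps n^2\to+\infty$ as $\eps\to0^+$.

The functions $\eps^{-1}u^\eps(\eps\,\cdot,\eps\,\cdot)$ and $\eps^{-1}\ub(\eps\,\cdot,\eps\,\cdot)$ solve \eqref{HJ} and the effective equation. Their common datum satisfies \eqref{kL} with constants $\kappa/\eps$ and $L$. Apply Proposition~\ref{prop:reduction} to them at $(t/\eps,x/\eps)$, where $0<t\le T$ and $|x|\le R$. For small $\eps$ we have $\eta\le E_n$, because $h\le T/(\eps N)\le n$, $(R+\beta T)/\eps\le\beta n^2$ and $L\le n$. We also have $\eps N\le2T/n$. Multiplying by $\eps$, we obtain for all small $\eps$
\begin{equation}\label{final}
\max_{[0,T]\times\Bb_R}|u^\eps-\ub|
\le\kappa+\frac{2\beta LT}{\sqrt N}+\eps NE_n
\le\kappa+2\beta L\sqrt{T\eps n}+CT\sqrt{\frac{\ln n}{n}} .
\end{equation}
The right-hand side tends to $\kappa$ as $\eps\to0^+$.

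Finally, every $\kappa>0$ is admissible. Choose $r>0$ such that $|g(x)-g(y)|\le\kappa$ for $|x-y|\le r$. Cutting a segment into pieces of length at most $r$ gives \eqref{kL} with $L=\kappa/r$. \qed

\subsection{Proof of Theorem~\ref{thm:rates}}
For (ii), take $\kappa=0$ in \eqref{final}. Both $\eps n$ and $(\ln n)/n$ are at most $2(\eps|\ln\eps|)^{1/2}$ for small $\eps$.

For (i), put $\Lambda\coloneqq\max\{1,T,R/\beta,|\theta|\}$ and $n\coloneqq\lceil\Lambda/\eps\rceil$. By scaling, $u^\eps(t,x)=\ip\theta x+\eps w(t/\eps,x/\eps,\theta)$, so the maximum in (i) is at most $\eps E_n$. Since $2\le1/\eps\le n\le2\Lambda/\eps$, we have $n^{-2}\le\eps^2$ and
\[
\eps\sqrt{n\ln n}\le\sqrt{2\Lambda\log_2(4\Lambda)}\;(\eps|\ln\eps|)^{1/2}.
\]
The claim follows from Proposition~\ref{prop:linear}. \qed

\subsection{Proof of Proposition~\ref{prop:linear}}
\emph{Step 1: uniform concentration.} Let $Z_n\coloneqq\max_{Q_n}|w-U|$. By \eqref{lip}, the function $w-U$ is $Cn$-Lipschitz on $Q_n$, and $Z_n\le Cn^2$. The set $Q_n$ has a $(1/n)$-net with at most $Cn^{5d+2}$ points. Proposition~\ref{prop:concentration} and a union bound give
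\[
\PP(Z_n>\lambda+C)\le Cn^{5d+2}\exp\big(-\lambda^2/(Cn)\big).
\]
Taking for $\lambda$ a large multiple of $\sqrt{n\ln n}$, and then using $Z_n\le Cn^2$, we get
\begin{equation}\label{Z}
\PP\big(Z_n>C\sqrt{n\ln n}\,\big)\le n^{-2},\qquad \EE[Z_n]\le C\sqrt{n\ln n}.
\end{equation}

\emph{Step 2: the mean is almost additive.} Let $s,t\in[0,n]$ and $|\theta|\le n$. After adding $\ip\theta x$, the functions $w(s+\cdot,\cdot,\theta)$ and $w(\cdot,\cdot,\theta)+U(s,\theta)$ both solve \eqref{HJ}. At time $0$ they differ by at most $Z_n$ on $\Bb_{\beta t}$. By \eqref{CP}, they differ by at most $Z_n$ at $(t,0)$. Taking expectations,
\begin{equation}\label{add}
|U(s+t,\theta)-U(s,\theta)-U(t,\theta)|\le C\sqrt{n\ln n}.
\end{equation}

\emph{Step 3: the mean is almost linear.} Fix $\theta$ and put $U_k(t)\coloneqq2^{-k}U(2^kt,\theta)$ for $k\ge0$. Apply \eqref{add} with $2^kn$ in place of $n$, and use $\ln(2^kn)\le(k+1)\ln n$. For $n\ge\max\{2,|\theta|\}$ and $s,t\in[0,n]$ this gives
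\begin{equation}\label{addk}
|U_k(s+t)-U_k(s)-U_k(t)|\le C\sqrt{(k+1)2^{-k}}\,\sqrt{n\ln n}.
\end{equation}
For $s=t$ the left-hand side is $2|U_{k+1}(t)-U_k(t)|$, and the right-hand side is summable in $k$. As $n$ is arbitrary, $U_k$ converges pointwise on $[0,+\infty)$. The limit is additive by \eqref{addk} and Lipschitz by \eqref{lip}, hence linear. We call it $-t\Hb(\theta)$. Summing over $k$ yields
\begin{equation}\label{mean}
|U(t,\theta)+t\Hb(\theta)|\le C\sqrt{n\ln n}\qquad\text{for }0\le t\le n,\ |\theta|\le n .
\end{equation}
Thus $E_n\le Z_n+C\sqrt{n\ln n}$, and the estimate follows from \eqref{Z}. Since $\Hb(\theta)=-\lim_k2^{-k}U(2^k,\theta)$, the bounds \eqref{lip} show that $\Hb$ satisfies (H1) and (H2) with the same constant $\beta$. \qed

\begin{remark}\label{rem:others}
The two other homogenization results of \cite{DSZ} are covered as well.

In \cite[Theorem 2.6]{DSZ} one has $H(x,p)=G(x,\pi(p))+\ip pv$, where $\pi$ is linear, $v\ne0$ and $\pi(v)=0$, and $G$ is stationary, satisfies (H1)--(H3) and has finite range of dependence. This $H$ satisfies our hypotheses with $e=-v/|v|$, $\delta=|v|$ and a larger $\beta$.

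In \cite[Corollary 2.5]{DSZ}, $H$ is for each $\omega$ a locally uniform limit of Hamiltonians $H_j$ as in Corollary~\ref{cor:games}, with common constants $\beta,\delta,\rho$ and with directions $e_j$. Stationarity, (H1)--(H3) and finite range of dependence pass to the limit, and \eqref{O} holds for any limit point $e$ of $(e_j)$. So our theorems apply to $H$. Moreover, $\EE[w_{H_j}]\to\EE[w_H]$ pointwise, by Lemma~\ref{lem:basic}(ii) and dominated convergence. Since \eqref{mean} with $t=n$ holds uniformly in $j$, the effective Hamiltonians $\Hb_j$ converge to $\Hb$ pointwise, and hence locally uniformly by (H2).
\end{remark}

\appendix

\section{Deterministic PDE facts}\label{sec:pde}

The following theorem is the only PDE result that we quote.

\begin{theorem}\label{thm:classical}
Let $H\colon\R^d\times\R^d\to\R$ satisfy {\rm(H2)} and {\rm(H3)}.
\begin{itemize}
\item[(i)] Let $t>0$ and $x\in\R^d$, and let $v_1,v_2$ be continuous on $[0,t]\times\R^d$. If $v_1$ is a subsolution and $v_2$ a supersolution of \eqref{HJ} in the cone $\{(s,y):0<s<t,\ |y-x|<\beta(t-s)\}$, then \eqref{CP} holds.
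\item[(ii)] If {\rm(H1)} also holds, then for each $g\in\UC(\R^d)$ equation \eqref{HJ} has a solution, continuous on $[0,+\infty)\times\R^d$, with initial datum $g$.
\end{itemize}
\end{theorem}

Part (i) is the cone of dependence theorem, which goes back to Crandall and Lions \cite{CL83}; see \cite[Theorem III.3.12]{BCD}. It implies uniqueness. For bounded $g$, part (ii) is in \cite[Theorem 7.1]{Ba13}. For unbounded $g$, truncate it at the levels $\pm j$: by (i), on each compact set the corresponding solutions do not depend on $j$ once $j$ is large.

The next lemma is routine. For the bounds in $t$ and $x$, compare \cite[Appendix A.2]{DSZ}.

\begin{lemma}\label{lem:basic}
Let $H$ and $G$ satisfy {\rm(H1)--(H3)} with constant $\beta$.
\begin{itemize}
\item[(i)] The function $w=w_H$ vanishes at $t=0$ and satisfies \eqref{lip}.
\item[(ii)] With $D\coloneqq\Bb_{\beta t}(x)\times\Bb_{\beta t}(\theta)$, we have $|w_H(t,x,\theta)-w_G(t,x,\theta)|\le t\max_D|H-G|$.
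\item[(iii)] If $H$ is random, then $w_H(t,x,\theta)$ is measurable with respect to $\sigma(H(y,p,\cdot):(y,p)\in D)$.
\end{itemize}
\end{lemma}

\begin{proof}
By definition, $w(\cdot,\cdot,\theta)$ is the solution with zero datum for $H_\theta(y,p)\coloneqq H(y,\theta+p)$. This Hamiltonian satisfies (H2) and (H3), so \eqref{CP} applies to it. Below, sub- and supersolutions refer to $H_\theta$.

(i) The function $(s,y)\mapsto w(s,y+z,\theta')$ is the solution with zero datum for a Hamiltonian within $c\coloneqq\beta(|z|+|\theta-\theta'|)$ of $H_\theta$. Subtracting $cs$ makes it a subsolution, and adding $cs$ makes it a supersolution. Then \eqref{CP} gives the second line of \eqref{lip}. By (H1), the functions $\mp\beta(1+|\theta|)s$ are a subsolution and a supersolution, so $|w(s,\cdot,\theta)|\le\beta(1+|\theta|)s$. Comparing $w(s+\cdot,\cdot,\theta)$ with $w(\cdot,\cdot,\theta)$ gives the first line.

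(ii) By (i), a $C^1$ function touching $w_G(\cdot,\cdot,\theta)$ from above or below at a time $s<t$ has spatial gradient of norm at most $\beta t$ at the contact point. With $c\coloneqq\max_D|H-G|$, the functions $w_G(s,y,\theta)\mp cs$ are therefore a subsolution and a supersolution in the cone of Theorem~\ref{thm:classical}(i). That theorem gives the claim.

(iii) By (ii), $w_H(t,x,\theta)$ is a Lipschitz function of the restriction of $H$ to $D$, in the uniform norm. The space of continuous functions on $D$ is separable, and its Borel $\sigma$-algebra is generated by the point evaluations.
\end{proof}

\end{document}
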